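# The Exact Quenching Threshold of the Minority Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when quenching can occur in the probabilistic Minority Game (MG) with $N$ agents and accepted attendance $n$. From any initial condition it has positive probability if and only if the prize-to-fine ratio $G$ exceeds $G_c$, where
$$\frac1{1+G_c}=\max\{\Pi_w^{mx},\,2^{-1-1/m}\},\qquad m=\max(n,N-1-n),$$
and $\Pi_w^{mx}$ is the best winning probability of a population with a single strategy. The known criterion for such populations is therefore exact for all populations when $G\le1$, but can fail when $G>1$. We also find the exact threshold of the Bar Attendance Model (BAM). Above threshold neither model has a stationary state, while periodic annealing always leads to a unique equilibrium.

---

Adaptive agents that compete for a limited resource can organize themselves without central control. They can also stop adapting long before the resource is well used. A basic question about any such model is for which parameters this second outcome is possible.

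The standard setting is Arthur's BAM [1], in which $N$ agents repeatedly decide whether to visit a bar that is pleasant only if at most $n$ of them turn up. The MG of Challet and Zhang [2] corresponds to $n=(N-1)/2$. Johnson et al. [3] gave it an evolutionary dynamics, which Burgos and Ceva [4] put in purely probabilistic form.

We use the versions of both models studied by Burgos, Ceva and Perazzo [5]. Let $N\ge2$, $0\le n\le N-1$ and $\mu=n/N$. In each round agent $i$ attends with probability $p_i$, independently of the others. If the attendance is at most $n$, those who attend win. Otherwise those who stay at home win. A winner gains $G>0$ and a loser pays 1.

In the MG each agent has one account. In the BAM she has two: *points* for the rounds in which she attends and *credits* for those in which she does not. An account that falls below $-d$, with $d\ge0$, is reset to zero. Its owner then *updates* her strategy by adding a number uniform in $(-\delta,\delta)$, where $0<\delta\le1$, with reflection at 0 and 1. Initial strategies lie in $(0,1)$ and initial accounts are at least $-d$. A run is *quenched* if it contains only finitely many updates.

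Johnson et al. [6] observed, in simulations of a version with memory, that evolution halts when $\mu$ is far from $1/2$. Ref. [5] explained this for *homogeneous* populations, in which everybody has the same strategy $p$. For $B$ binomial with parameters $(N-1,p)$, write
$$a=\Pr(B<n),\quad g=\Pr(B=n),\quad b=\Pr(B>n),\qquad \Pi_w(p)=pa+(1-p)b. \tag{1}$$
The criterion of [5] compares $\Pi_w^{mx}=\max_p\Pi_w(p)$ with $1/(1+G)$. It was also shown there that a homogeneous BAM cannot be quenched at $G=1$. Heterogeneous populations and annealing were studied by simulation. The same authors later found quenched states in both models for suitable settings [7] and gave annealing a thermal interpretation [8]. Hod and Nakar [9] studied how $G$ shapes the distribution of strategies. We know of no earlier necessary and sufficient condition for heterogeneous populations, although a single update destroys homogeneity.

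In this note we obtain such a condition. Put $K=N-1-n$, $m=\max(n,K)$, and
$$V_{BAM}=\max_p\min\{a(p),b(p)\},\qquad V_{MG}=\max\{\Pi_w^{mx},\,2^{-1-1/m}\}. \tag{2}$$
For each model let $G_c=1/V-1$, with $G_c=\infty$ if $V=0$. We prove the following for all $N,n,d,\delta$ and every initial condition.

**(i)** If $G\le G_c$, the probability of quenching is zero.

**(ii)** If $G>G_c$, this probability is positive. Moreover, the largest account tends to infinity almost surely, so strategies and accounts have no joint stationary distribution.

**(iii)** In the MG with $G>1$ the probability of quenching is less than one. With positive probability exactly one agent is updated forever.

**(iv)** Suppose that all accounts are set to zero every $T>d$ rounds. Then, for every $G$, the law of the strategies at these times converges exponentially fast to a limit that does not depend on the initial condition.

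We first reduce (i) to a static problem. For a profile $\mathbf p=(p_1,\dots,p_N)$, let $a_i$ and $b_i$ be the probabilities that the attendance of the agents other than $i$ is less than $n$ and greater than $n$, respectively. Agent $i$ wins with probability $w_i=p_ia_i+(1-p_i)b_i$. The core of the argument is the pair of identities
$$\max_{\mathbf p\in[0,1]^N}\min_i\min(a_i,b_i)=V_{BAM},\qquad \max_{\mathbf p\in[0,1]^N}\min_i w_i=V_{MG}. \tag{3}$$

Between updates each account is a random walk. Its mean step is $(1+G)w_i-1$ in the MG. In the BAM it is $p_i[(1+G)a_i-1]$ for points and $(1-p_i)[(1+G)b_i-1]$ for credits. If $G\le G_c$, Eq. (3) shows that every profile in $(0,1)^N$ has an account with mean step at most zero. Its steps are not identically zero, so it almost surely falls below any level. There is thus always a next update, which gives (i).

To prove Eq. (3) we vary two agents at a time. This device was used by Hoeffding [10] for sums of Bernoulli variables, and by Kets and Voorneveld [11] for the Nash equilibria of the MG. We need one classical fact. If $R$ is a sum of independent Bernoulli variables and $r_k=\Pr(R=k)$, then the support of $R$ is an interval of integers, and on it
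$$r_k^2>r_{k-1}r_{k+1}. \tag{4}$$
This follows from Newton's inequalities [12], since the generating polynomial has only real zeros.

We begin with the BAM. Homogeneous profiles attain $V_{BAM}$, so only the upper bound needs proof. If $n=0$ or $n=N-1$, both sides vanish. Otherwise, maximize $\min\{\Pr(S<n),\Pr(S>n)\}$ over all sums $S$ of $N-1$ independent Bernoulli variables. The maximum is positive, and it suffices to show that all parameters of a maximizer are equal.

Suppose that two of them, $x$ and $y$, differ. Let $R$ be the sum of the remaining variables, and put $u=xy$ and $v=x+y-xy$. Then
$$\Pr(S<n)=\Pr(R<n)-r_{n-1}v-r_{n-2}u,\qquad \Pr(S>n)=\Pr(R>n)+r_nv+r_{n-1}u.$$
We have $r_{n-1}>0$, since otherwise one of these two probabilities would vanish. By Eq. (4) there is $\lambda>0$ with $\lambda r_{n-1}>r_{n-2}$ and $\lambda r_n<r_{n-1}$. Replacing $(u,v)$ by $(u+\epsilon,v-\lambda\epsilon)$ therefore raises both probabilities.

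This replacement is feasible for small $\epsilon>0$. Indeed, $x$ and $y$ are the zeros of $X^2-(u+v)X+u$. The perturbed polynomial still has positive discriminant and its vertex in $(0,1)$, and it is positive at 0 and at 1. This contradiction proves the first identity in Eq. (3).

In the MG a homogeneous profile need not be optimal. The exchange $p_i\to1-p_i$, $n\to K$ leaves every $w_i$ unchanged, and we call it the mirror symmetry. Using it, suppose that $m=n$. Give $n+1$ agents the strategy $q=2^{-1/n}$ and the rest the strategy 0. The former win with probability $q(1-q^n)$ and the latter with probability $q^{n+1}$. Both numbers equal $2^{-1-1/m}$. Hence the maximum $W=\max_{\mathbf p}\min_iw_i$ is at least $V_{MG}$.

The converse rests on two computations. First, $a'=-ng/p$ and $b'=(N-1-n)g/(1-p)$, so
$$\Pi_w'=a-b+(N-1-2n)g. \tag{5}$$
Second, take two agents $i,j$ with strategies $x,y$. Let $R$ be the attendance of the other $N-2$, and put $f=\Pr(R\le n-1)$, $r=\Pr(R=n-1)$ and $r'=\Pr(R=n)$. Conditioning on the two actions gives
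$$w_i=xf+(1-x)(1-f)-D,\qquad D=xy\,r+(1-x)(1-y)\,r'. \tag{6}$$
The same formula with $x$ and $y$ exchanged gives $w_j$. Consequently
$$w_j-w_i=(y-x)(2f-1),\qquad \frac{\partial w_i}{\partial y}=(1-x)r'-xr. \tag{7}$$

Call a maximizing profile *tied* if two agents with different strategies both have winning probability $W$. We claim that *some maximizer is homogeneous or tied*.

Suppose that none is tied. In each maximizer the agents with winning probability $W$ are then exactly those who use one strategy $z$. Choose a maximizer in which this group has the largest possible size $M$, and suppose that $M<N$.

For an agent $j$ outside the group, the group's winning probability is affine in $p_j$. Its slope cannot be zero. If it were, we could move $p_j$ towards $z$ until either $p_j=z$ or the winning probability of some outsider dropped to $W$. This would produce a larger group or a tied maximizer. Since all outsiders win with probability strictly above $W$, no small change of $p_j$ can benefit the group. Thus $p_j=1$ if the slope is positive and $p_j=0$ if it is negative.

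By the mirror symmetry we may assume that some outsider $j$ has $p_j=1$, so that $z<1$. Let $\nu$ be $n$ minus the number of agents with strategy 1, and let $B$ now be binomial with parameters $(M-1,z)$. For the pair formed by a group member and $j$,
$$f=\Pr(B\le\nu),\qquad r=\Pr(B=\nu),\qquad r'=\Pr(B=\nu+1).$$
Since $w_j>W$, Eq. (7) gives $f>1/2$, and in particular $\nu\ge0$. The positive slope means $(1-z)r'>zr$, which forces $z>0$ and $\nu+1\le M-1$. As $(1-z)r'=zr(M-1-\nu)/(\nu+1)$, we obtain $M-1-2\nu>1$.

The group plays a homogeneous game with parameters $(M,\nu)$. By Eq. (5), the derivative of its winning probability with respect to $z$ is at least
$$\Pr(B<\nu)-\Pr(B>\nu)+\Pr(B=\nu)=2f-1>0.$$
A small increase of $z$ would therefore raise $\min_iw_i$. This contradiction proves the claim.

A homogeneous maximizer gives $W\le\Pi_w^{mx}$. For a tied one we need the following inequality. *Let $R$ be a sum of independent Bernoulli variables, $n\ge1$ of which have parameter at least $y$. If $\Pr(R\ge n)=1/2$, then*
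$$(1-y)\Pr(R=n)\ge\tfrac12\,(1-2^{-1/n}). \tag{8}$$

To prove it, let $R_0$ be the sum of the other variables. Add the $n$ chosen ones, with parameters $q_k\ge y$, one at a time to obtain $R_1,\dots,R_n=R$. Put $P_k=\Pr(R_k\ge k)\ge1/2$ and $h_k=\Pr(R_k=k)/P_k$. Then $P_0=1$ and
$$P_k=P_{k-1}\,[1-(1-q_k)h_{k-1}].$$
Write $s_j=\Pr(R_{k-1}=j)$ and $t_j=\Pr(R_{k-1}\ge j)$. Eq. (4) implies $s_ks_j\ge s_{k-1}s_{j+1}$ for $j\ge k-1$. Summing over these $j$ gives $s_kt_{k-1}\ge s_{k-1}t_k$, whence
$$h_k=\frac{q_ks_{k-1}+(1-q_k)s_k}{q_kt_{k-1}+(1-q_k)t_k}\ge\frac{s_{k-1}}{t_{k-1}}=h_{k-1}.$$
It follows that $1/2=P_n\ge[1-(1-y)h_n]^n$. Since $h_n=2\Pr(R=n)$, this is Eq. (8).

Now consider a tied maximizer, with $w_i=w_j=W$ and $x=p_i<y=p_j$. Eqs. (6) and (7) give $f=1/2$ and $W=1/2-D$. In particular $n,K\ge1$ and $r,r'>0$.

No third agent $l$ can have $x<p_l<y$. To see this, let $R^-$ be the attendance without $i$, $j$ and $l$. For the pair $(i,l)$ the role of $f$ is played by $1/2-(y-p_l)\Pr(R^-=n-1)$. The last probability is positive, for otherwise $R^-$ would have mass $1/2$ on each side of a gap in its support. Eq. (7) would then give $w_l<W$.

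Put $\rho=r'/(r+r')$, so that
$$D=(r+r')\,[\rho(1-\rho)+(\rho-x)(\rho-y)].$$
If $\rho\notin(x,y)$, then $D\ge\rho r=(1-\rho)r'$, and we set $\bar x=\bar y=\rho$. If $\rho\in(x,y)$, then
$$D-(1-y)r'=x(r+r')(y-\rho)\ge0,\qquad D-xr=(1-y)(r+r')(\rho-x)\ge0,$$
and we set $\bar x=x$, $\bar y=y$. In both cases
$$D\ge\max\{\bar x\,r,\ (1-\bar y)\,r'\},$$
and each of the $N-2=n+K-1$ parameters of $R$ is at most $\bar x$ or at least $\bar y$.

Hence either $n$ of these parameters are at least $\bar y$, or $K$ of them are at most $\bar x$. In the first case Eq. (8) gives $D\ge(1-2^{-1/n})/2$. In the second we apply Eq. (8) to $N-2-R$, with $K$ in place of $n$, and obtain $D\ge(1-2^{-1/K})/2$. Either way $W=1/2-D\le2^{-1-1/m}$. This completes the proof of Eq. (3).

We turn to the dynamics above threshold. We first show that any profile can be approached from any state. Fix a target $\mathbf p^*\in(0,1)^N$ and $0<\eta\le\delta/4$ with $2\eta\le p_i^*\le1-2\eta$ for all $i$. Let $U$ be the box $\prod_i(p_i^*-\eta,p_i^*+\eta)$.

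For an update of agent $i$, let $\hat p$ be the point reached by moving from $p_i$ towards $p_i^*$ by the distance $\min(\delta/2,|p_i-p_i^*|)$. Call the update *guided* if it lands within $\eta$ of $\hat p$. That interval lies in $(\eta,1-\eta)$, and the new strategy has density at least $1/(2\delta)$ on it. An update is therefore guided with probability at least $\eta/\delta$. Each guided update either lands within $\eta$ of $p_i^*$ or reduces the distance to $p_i^*$ by more than $\delta/4$. After $J=\lceil4/\delta\rceil$ of them the strategy is within $\eta$ of $p_i^*$, and further guided updates keep it there.

Call an agent *free* once she has had a guided update, and *bound* before that. We prescribe that all updates be guided and that each bound agent take her likelier action. The free agents act as follows.

- If some bound agent stays at home and at most $n$ bound agents attend, all free agents stay at home. The bound agents at home then lose.
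- Otherwise all free agents attend. The bar is then crowded, and the bound agents in it lose.

While bound agents remain, one of them thus loses on the same account in every round until a bound agent is updated. After at most $N$ such stages everybody is free. We then let everybody attend, and hence lose, until each agent has had $J$ more updates. The profile is now in $U$.

Each prescribed round has conditional probability at least $\kappa=(\eta^2/\delta)^N$. Accounts grow by at most $G$ per round. So if the initial accounts are at most $L$, both the number of rounds and the probability of reaching $U$ have bounds that are uniform in the initial state.

Let $G>G_c$. By Eq. (3) and continuity, we can choose $\mathbf p^*$ and $\eta$ so that every account has mean step at least some $\gamma>0$ throughout $U$. Let $Q$ be the law of the dynamics started in $U$ with each update conditioned to be guided. Under $Q$ the profile remains in $U$.

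Let $Y_t$ be the sum of the prizes and fines entered in a given account during $t$ rounds, ignoring resets. The Azuma–Hoeffding inequality [13] gives
$$Q(Y_t\le\gamma t/2)\le\exp\!\left[-\frac{\gamma^2t}{2(1+G)^2}\right]. \tag{9}$$
There is thus a $t_0$, independent of the starting state, such that with $Q$-probability at least $1/2$ all accounts have $Y_t>\gamma t/2$ for all $t\ge t_0$. Resets only raise an account. On this event, therefore, no update occurs after round $t_0$ and all accounts diverge. At most $Nt_0$ updates are involved, so the event has probability at least $\frac12(\eta/\delta)^{Nt_0}$ in the true dynamics.

Let $E$ be the event that all accounts diverge, which implies quenching. We have shown that $\Pr(E)\ge\epsilon(L)>0$ from every state with accounts at most $L$. By Lévy's zero–one law [14], the conditional probability of $E$ given the past converges almost surely to the indicator of $E$. A run that visited such states infinitely often would therefore belong to $E$, which is absurd. Hence the largest account diverges almost surely. A stationary distribution would then give zero mass to every bounded set of accounts, and (ii) follows.

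Eq. (9) also shows how abrupt the transition can be. Start in $U$ with empty accounts. The first update requires $Y_t<-d$, and so $t>d$. The probability that no update ever occurs therefore tends to one as $d\to\infty$.

To prove (iii), take $p_i^*=1-2\eta$ for $i\le n$, $p_i^*=2\eta$ for $n<i<N$, and $p_N^*=1/2$. Once $U$ is reached, let $Q$ guide only the updates of the first $N-1$ agents. In each round they all take their likelier actions with probability at least $1-\epsilon$, where $\epsilon=3N\eta$. When they do, agent $N$ loses whatever she chooses. The first $n$ agents then win if she stays at home, and the next $K$ win if she attends.

By the strong law for martingales, agent $N$ wins at most $(\epsilon+o(1))t$ of the first $t$ rounds, almost surely. Put $\ell=\lfloor d\rfloor+1$. After her first update, a strategy that earns her $k$ wins lasts between $\ell$ and $\ell+(2+G)k$ rounds. Her number of updates $n_t$ therefore satisfies
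$$\ell\,n_t\ge[1-(2+G)\epsilon-o(1)]\,t.$$
Her successive strategies form a reflected random walk. This is a uniformly ergodic chain with uniform invariant law, so their average tends to $1/2$. The time averages of both $p_N$ and $1-p_N$ are thus at least $[1-(2+G)\epsilon]/2-o(1)$.

Each other agent consequently wins with lower asymptotic frequency at least $(1-\epsilon)[1-(2+G)\epsilon]/2$. For $G>1$ and small $\eta$ this exceeds $1/(1+G)$. Under $Q$ these agents are then almost surely updated only finitely often, while agent $N$ is updated forever. For some $k$, there is positive $Q$-probability that the first $N-1$ agents have at most $k$ updates in all. Removing the guidance costs at most a factor $(\eta/\delta)^k$, which proves (iii).

We now compare these results with those of [5]. For $G\le1$ we have $2^{-1-1/m}<1/(1+G)$. The MG can then be quenched if and only if $\Pi_w^{mx}>1/(1+G)$, whatever the initial condition. For instance, take $N=101$, $n=70$ and $G=1$. Hoeffding's bound [13] gives
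$$\Pi_w(0.58)\ge0.58\,(1-e^{-2.88})>1/2.$$
The simulations of [5] show no quenching here from a uniform start, and place its onset at $\mu\approx0.77$. By (ii), that value is not the boundary of the region where quenching is possible. The active regime seen at $n=70$ is not a stationary state of strategies and accounts.

For large $N$ the boundary is explicit. Let $n=N/2+c\sqrt N+O(1)$ with $c\ge0$, and write $p=1/2+(c-\zeta/2)/\sqrt N$. Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Since $\Pi_w-\frac12=(p-\frac12)(a-b)-\frac g2$, the de Moivre–Laplace theorems give
$$\sqrt N\,(\Pi_w-\tfrac12)\to(c-\zeta/2)\,[2\Phi(\zeta)-1]-\phi(\zeta),$$
uniformly for bounded $\zeta$. The limit tends to $-\infty$ as $|\zeta|\to\infty$. Moreover $\Pi_w$ is unimodal, by Descartes' rule of signs applied to Eq. (5) in the variable $p/(1-p)$. Hence $\sqrt N(\Pi_w^{mx}-\frac12)$ converges to the maximum $\psi(c)$ of the right-hand side. This maximum has the sign of $c-c_*$, where
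$$c_*=\min_{\zeta>0}\left[\frac\zeta2+\frac{\phi(\zeta)}{2\Phi(\zeta)-1}\right]\approx0.85.$$
Eq. (2) then yields
$$G_c^{MG}=\begin{cases}1+\dfrac{4\ln2}{N}+o(N^{-1}),&c<c_*,\\[2mm] 1-\dfrac{4\psi(c)}{\sqrt N}+o(N^{-1/2}),&c>c_*.\end{cases} \tag{10}$$
For $c<c_*$ the homogeneous criterion would require $G-1$ to be of order $N^{-1/2}$. Polarized populations can be quenched already when it is of order $N^{-1}$.

In the BAM with $1\le n\le N-2$, the maximum in Eq. (2) occurs where $a=b$. Thus $G_c^{BAM}=(1+g)/(1-g)$, with $g$ evaluated at that point. This exceeds one, so no population of the BAM can be quenched at $G=1$. For fixed $\mu\in(0,1)$, the condition $a=b$ places $n$ within $o(\sqrt N)$ of the binomial mean, and
$$G_c^{BAM}-1\sim\sqrt{\frac{2}{\pi N\mu(1-\mu)}}. \tag{11}$$

It remains to prove (iv), which concerns the annealing protocol of [5] with episodes of fixed length $T$. An agent who starts an episode with empty accounts and loses on one of them throughout is updated, because $T>d$. Fix any box $U$ as above and follow the prescription that leads to it, keeping the actions fixed within each episode. After $N$ episodes everybody is free, and after $J$ more the profile is in $U$. In one further episode everybody attends and is updated.

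A guided update from within $\eta$ of $p_i^*$ has density at least $1/(2\delta)$ on $(p_i^*-\eta,p_i^*+\eta)$. The transition law over $N+J+1$ episodes therefore dominates $\beta$ times the uniform law on $U$, where $\beta=\kappa^{(N+J+1)T}$, whatever the initial profile. By Doeblin's theorem [15] there is a unique invariant law. The total variation distance to it after $k$ episodes is at most $(1-\beta)^{\lfloor k/(N+J+1)\rfloor}$, which proves (iv).

In summary, the possibility of quenching is decided by the largest winning probability that can be guaranteed to all agents at once, and Eq. (2) gives it exactly. In the MG it is attained either by a homogeneous population or by a polarized one, and the optimum passes from one to the other near $|\mu-1/2|=0.85/\sqrt N$. Above threshold the stored points grow without bound, and erasing them periodically restores a unique equilibrium. We have not computed the probability of quenching or the waiting time from a uniform start, which govern what a finite simulation shows. Nor have we proved that the annealed equilibrium agrees with that of the BAM, as the simulations of [5] suggest.

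---

[1] W. B. Arthur, Am. Econ. Rev. **84**, 406 (1994).

[2] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[3] N. F. Johnson, P. M. Hui, R. Jonson and T. S. Lo, Phys. Rev. Lett. **82**, 3360 (1999).

[4] E. Burgos and H. Ceva, Physica A **284**, 489 (2000).

[5] E. Burgos, H. Ceva and R. P. J. Perazzo, *Quenching and annealing in the minority game*, cond-mat/0007010.

[6] N. F. Johnson, D. J. T. Leonard, P. M. Hui and T. S. Lo, *Evolutionary freezing in a competitive population*, cond-mat/9905039.

[7] E. Burgos, H. Ceva and R. P. J. Perazzo, *Dynamical quenching and annealing in self-organization multiagent models*, cond-mat/0012412.

[8] E. Burgos, H. Ceva and R. P. J. Perazzo, *Thermal treatment of the minority game*, cond-mat/0107088.

[9] S. Hod and E. Nakar, Phys. Rev. Lett. **88**, 238702 (2002).

[10] W. Hoeffding, Ann. Math. Stat. **27**, 713 (1956).

[11] W. Kets and M. Voorneveld, *Congestion, equilibrium and learning: the minority game*, arXiv:0708.3542.

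[12] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge University Press, 1952), Sec. 2.22.

[13] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); K. Azuma, Tôhoku Math. J. **19**, 357 (1967).

[14] R. Durrett, *Probability: Theory and Examples*, 5th ed. (Cambridge University Press, 2019).

[15] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed. (Cambridge University Press, 2009), Chaps. 16 and 17.
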